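\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1} }

\begin{document}
\title{REFLECTIONS OF INFINITIES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuusi, Lindqvist and Parviainen discovered that a $p$-superparabolic function, $p>2$, is either locally summable to every power below $p-1+\frac pn$, or becomes infinite on an entire time slice. We give a short proof that uses neither a Harnack inequality nor an iteration. The main step is a reflection in a hyperplane.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Evolutionary $p$-Laplace Equation
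\begin{equation}\label{equation}
\frac{\partial v}{\partial t}=\Delta_pv\equiv\nabla\!\cdot\!\bigl(|\nabla v|^{p-2}\nabla v\bigr),\qquad 2<p<\infty,
\end{equation}
in $\Omega_T=\Omega\times(0,T)$, with $\Omega\subset\Rn$ open and connected. Its supersolutions in the sense of Potential Theory, the \emph{$p$-superparabolic functions}, are tied to the equation only through comparison with solutions (Definition \ref{super}). They need not be bounded, and they can be unbounded in two very different ways.

The first way is that of the Barenblatt solution
$$
t^{-\frac n\lambda}\Bigl[C-\tfrac{p-2}{p}\lambda^{\frac1{1-p}}\bigl(|x|\,t^{-\frac1\lambda}\bigr)^{\frac p{p-1}}\Bigr]_+^{\frac{p-1}{p-2}},\qquad\lambda=n(p-2)+p,
$$
which has one singular point. The second is that of the separable solution $t^{-1/(p-2)}\mathfrak U(x)$, where $\mathfrak U>0$ solves $\Delta_p\mathfrak U+\frac1{p-2}\mathfrak U=0$ in a bounded domain. It blows up at all points at once as $t\to0+$. Both functions remain $p$-superparabolic when continued by zero to $t\le0$. They are the models for the two classes
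\begin{align*}
\text{Class }\mathfrak B:&\qquad v\in L^q_{loc}(\Omega_T)\quad\text{for every}\quad 0<q<p-1+\tfrac pn,\\
\text{Class }\mathfrak M:&\qquad v\notin L^q_{loc}(\Omega_T)\quad\text{for every}\quad q>p-2.
\end{align*}
The \emph{infinities} of $v$ at the time $t_0$ are recorded in the sets
\begin{align*}
\Xi^\perp(t_0)&=\Bigl\{x_0\in\Omega\,\Big|\,\lim_{(x,t)\to(x_0,t_0+)}v(x,t)=\infty\Bigr\},\\
\Xi^\downarrow(t_0)&=\Bigl\{x_0\in\Omega\,\Big|\,\lim_{t\to t_0+}v(x_0,t)=\infty\Bigr\}.
\end{align*}
Only times $t>t_0$ enter the limits, and $\Xi^\perp(t_0)\subset\Xi^\downarrow(t_0)$. We write $|E|$ for the $n$-dimensional Lebesgue measure of $E$. Our purpose is to give a simple proof of the following theorem of Kuusi, Lindqvist and Parviainen \cite{KLP}.

\begin{thm}[Theorema Infinitorum]\label{main}
Let $v$ be $p$-superparabolic in $\Omega_T$. Then $v$ belongs to exactly one of the classes $\mathfrak B$ and $\mathfrak M$. At each time $t_0\in(0,T)$,
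$$
\text{either}\quad|\Xi^\downarrow(t_0)|=0\qquad\text{or}\quad\Xi^\perp(t_0)=\Xi^\downarrow(t_0)=\Omega,
$$
and in the second case
\begin{equation}\label{rate}
\liminf_{(x,t)\to(x_0,t_0+)}(t-t_0)^{\frac1{p-2}}\,v(x,t)>0
\end{equation}
for every $x_0\in\Omega$. The function is of class $\mathfrak M$ precisely when the second case occurs at some time.
\end{thm}

The same argument yields the other known descriptions of the two classes.\footnote{In the arXiv version of \cite{KLP} the suprema below are taken over $0<t<T-\delta$. One has to stay away from $t=0$ too, since the separable solution is locally bounded for $t>0$.}

\begin{thm}[Class $\mathfrak B$]\label{classB}
Each of the following conditions is necessary and sufficient for a $p$-superparabolic function $v$ in $\Omega_T$ to be of class $\mathfrak B$:
\begin{enumerate}
\item[(i)] $v\in L^{p-2}_{loc}(\Omega_T)$.
\item[(ii)] The Sobolev gradient $\nabla v$ exists and lies in $L^r_{loc}(\Omega_T)$ for every $r<p-1+\frac1{n+1}$.
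\item[(iii)] $\esssup_{\delta<t<T-\delta}\int_D|v(x,t)|\dif x<\infty$ for all $\delta>0$ and $D\Subset\Omega$.
\end{enumerate}
\end{thm}

\begin{thm}[Class $\mathfrak M$]\label{classM}
Each of the following conditions is necessary and sufficient for a $p$-superparabolic function $v$ in $\Omega_T$ to be of class $\mathfrak M$:
\begin{enumerate}
\item[(i)] Inequality \eqref{rate} holds at some point $(x_0,t_0)\in\Omega_T$.
\item[(ii)] There is a $\delta>0$ such that $\esssup_{\delta<t<T-\delta}\int_D|v(x,t)|\dif x=\infty$ for all $D\Subset\Omega$ with $|D|>0$.
\end{enumerate}
\end{thm}

The difficulty is to turn a large \emph{integral} of $v$ into a large \emph{pointwise} lower bound. In \cite{KLP} this is done with Kuusi's weak Harnack inequality for supersolutions \cite{K}, and the summability comes from two iterations of Moser's type. Kinnunen and Lindqvist \cite{KL3} found a simpler proof, which includes the endpoint $p-2$ in Theorem \ref{classB}(i). They modify $v$ in a ring by means of an increasing sequence of solutions. The limit is controlled by DiBenedetto's intrinsic Harnack inequality and by H\"older estimates, and then the summability theorem for zero boundary values from \cite{KL1} is invoked. See also the lecture notes \cite{L}. The parallel theories for the Porous Medium Equation \cite{KLLP} and for fast diffusion \cite{GKM} rely on Harnack inequalities as well.

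We let a single quantity decide the matter, namely
\begin{equation}\label{m}
m(t)=\inf_{x\in B_R}v(x,t),
\end{equation}
where $B_R$ is a small ball. If $m$ is unbounded near $t_0$, the pointwise information is already there, and \eqref{rate} follows by scaling. If $m$ is bounded near $t_0$, we place under $v$ a solution $h$ in the ball $B_{4R}$, with initial values supported in $B_R$. A reflection shows that $h\le m$ outside $B_{3R}$, so that only a bounded amount of mass can leave through this ring. Because $p>2$, only a bounded amount can stay. Hence the initial mass was bounded, and so is $\int_{B_R}v\dif x$. From this bound the sharp exponents are reached in one step.

The reflection principle is Aleksandrov's. Aronson and Caffarelli \cite{AC} used it to estimate the initial mass for the Porous Medium Equation. Closest to our Lemma \ref{mass} are the positivity estimates for \emph{fast} diffusion of Bonforte and V\'azquez \cite{BV} and of Bonforte, Iagar and V\'azquez \cite{BIV}. They combine reflection for a Dirichlet problem in a ball with an estimate of the flux through a ring. We borrow this scheme, with the decay \eqref{decay} in the role that extinction in finite time plays for them. Our contribution is the observation that a crude version of it settles the dichotomy. It uses the symmetry of \eqref{equation}, and so, unlike the method of \cite{KL3}, it is not suited to equations with measurable coefficients.

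\section{Preliminaries}

Let $D\subset\Rn$ be open and bounded and let $Q=D\times(t_1,t_2)$. The parabolic boundary of $Q$ consists of $\overline D\times\{t_1\}$ and $\partial D\times(t_1,t_2)$. A function $u\in L^p(t_1,t_2;W^{1,p}(D))$ is a \emph{weak supersolution} in $Q$ if
\begin{equation}\label{weak}
\iint_Q\Bigl(-u\frac{\partial\varphi}{\partial t}+\langle|\nabla u|^{p-2}\nabla u,\nabla\varphi\rangle\Bigr)\dif x\dif t\ge0
\end{equation}
for all non-negative $\varphi\in C_0^\infty(Q)$. It is \emph{$p$-parabolic} if it is continuous and equality always holds.

\begin{definition}\label{super}
A lower semicontinuous function $v:\Omega_T\to(-\infty,\infty]$, finite on a dense set, is \emph{$p$-superparabolic} if the following holds for every cylinder $Q\Subset\Omega_T$. Whenever $h\in C(\overline Q)$ is $p$-parabolic in $Q$ and $h\le v$ on the parabolic boundary, we have $h\le v$ in $Q$.
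\end{definition}

Such a function is locally bounded from below, and constants may be added to it. In local arguments we can therefore pass to a smaller cylinder and assume $v\ge0$ or $v\ge1$.

We quote four standard facts and prove everything else. The first three concern only bounded functions.

\paragraph{Comparison Principle.} \emph{Let $h,u\in C(\overline Q)$, where $h$ is $p$-parabolic and $u$ is a weak supersolution in $Q$. If $h\le u$ on the parabolic boundary, then $h\le u$ in $Q$.} See \cite[Lemma 3.1]{KiL}.

\paragraph{The Dirichlet problem in a ball.} \emph{Let $B$ be a ball and $\phi\in C_0^\infty(B)$. There is a unique $h\in C(\overline B\times[0,\infty))$ which is $p$-parabolic in $B\times(0,\tau)$ for every $\tau>0$, vanishes on $\partial B\times[0,\infty)$, and satisfies $h(\cdot,0)=\phi$.} See \cite[Theorem 2.3]{BBGP}. We call $h$ the \emph{solution in $B$ starting from $\phi$}. If $\phi\ge0$, then $h\ge0$ by comparison.

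\paragraph{Truncations.} \emph{If $v$ is $p$-superparabolic in $\Omega_T$, then $v_k=\min\{v,k\}$ is a weak supersolution in every cylinder $Q\Subset\Omega_T$.} See \cite{KL2} or \cite{LM}.

\paragraph{Sobolev's inequality.} \emph{If $B$ is a ball, $w\in W_0^{1,p}(B)$ and $1\le\ell\le p$, then}
\begin{equation}\label{sobolev}
\int_B|w|^{p+\frac{p\ell}n}\dif x\le C(n,p,\ell)\int_B|\nabla w|^p\dif x\,\Bigl(\int_B|w|^\ell\dif x\Bigr)^{\frac pn}.
\end{equation}
This is the Gagliardo--Nirenberg form, see \cite[Chapter I]{Db}.

\medskip

One familiar energy estimate will be used twice.

\begin{lemma}[Caccioppoli]\label{cacc}
Let $u\ge1$ be a bounded weak supersolution in $Q=D\times(t_1,t_2)$. If $0<\beta<1$ and $0\le\zeta\in C_0^1(D)$, then
\begin{multline*}
\iint_Q\zeta^pu^{-1-\beta}|\nabla u|^p\dif x\dif t\\
\le C(p,\beta)\Bigl\{\iint_Qu^{p-1-\beta}|\nabla\zeta|^p\dif x\dif t+\esssup_{t_1<t<t_2}\int_D\zeta^pu\dif x\Bigr\}.
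\end{multline*}
\end{lemma}

\emph{Proof:} Take $\chi\in C_0^\infty(t_1,t_2)$ with $0\le\chi\le1$ and $\int|\chi'|\dif t\le2$. The test function\footnote{To justify it, mollify \eqref{weak} in time and test with $u_\varepsilon^{-\beta}\zeta^p\chi$, where $u_\varepsilon\ge1$ is the mollified function. Move the time derivative onto $\chi$, and then let $\varepsilon\to0$.} $u^{-\beta}\zeta^p\chi$ gives
\begin{align*}
\beta\iint_Q\chi\zeta^pu^{-1-\beta}|\nabla u|^p\dif x\dif t
&\le p\iint_Q\chi\zeta^{p-1}u^{-\beta}|\nabla u|^{p-1}|\nabla\zeta|\dif x\dif t\\
&\quad+\frac1{1-\beta}\iint_Q|\chi'|\zeta^pu^{1-\beta}\dif x\dif t.
\end{align*}
By Young's inequality,
$$
p\,\zeta^{p-1}u^{-\beta}|\nabla u|^{p-1}|\nabla\zeta|\le\tfrac\beta2\,\zeta^pu^{-1-\beta}|\nabla u|^p+C(p,\beta)\,u^{p-1-\beta}|\nabla\zeta|^p.
$$
Absorb the first term, use $u^{1-\beta}\le u$, and let $\chi$ increase to $1$. \qed

\section{Comparison in a Ball}

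In this section all balls $B_\rho$ have the same centre, which we take to be the origin.

\paragraph{Two bounds for solutions.} Neither of the following estimates depends on the size of the initial values.

\begin{lemma}\label{solutions}
Let $0\le\phi\in C_0^\infty(B_R)$, and let $h$ be the solution in $B_{4R}$ starting from $\phi$. Then, for all $t>0$,
\begin{align}
h(y,t)&\le h(x,t)&&\text{when}\quad|x|<R,\quad3R<|y|<4R,\label{reflection}\\
h(x,t)&\le C(p,R)\,t^{-\frac1{p-2}}&&\text{when}\quad|x|<4R.\label{decay}
\end{align}
\end{lemma}

\emph{Proof:} Fix $x$ and $y$ as in \eqref{reflection}. Let $H$ be the half-space of points $z$ with $|z-y|<|z-x|$, and let $z^*$ be the mirror image of $z$ in $\partial H$. For $z\in B_R$ we have $|z-x|<2R<|z-y|$, so $\overline H$ does not meet $B_R$. In particular the origin lies outside $H$, whence $|z^*|\le|z|$ for $z\in\overline H$. Thus both $h(z,t)$ and $h(z^*,t)$ are defined and $p$-parabolic for $z$ in the cap $H\cap B_{4R}$. They agree on the flat part of its boundary. On the spherical part, and also at $t=0$, we have $h(z,t)=0\le h(z^*,t)$. By comparison, $h(z,t)\le h(z^*,t)$ in the cap. The choice $z=y$, $z^*=x$ gives \eqref{reflection}.

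For \eqref{decay}, put $U(x)=\Lambda\sqrt{x_1+5R}$. On $\overline B_{4R}$ this function is smooth and positive, and $\Delta_pU<0$. Since $\Delta_pU$ is proportional to $\Lambda^{p-1}$ and $p>2$, we can fix $\Lambda=\Lambda(p,R)$ so large that $-\Delta_pU\ge\frac1{p-2}U$. Then $(t+\sigma)^{-1/(p-2)}U(x)$ is a supersolution for each $\sigma>0$. When $\sigma$ is small, it lies above $h$ on the parabolic boundary, and hence everywhere. \qed

\paragraph{The infimum controls the mass.} The next lemma replaces Harnack's inequality. Recall the notation \eqref{m}.

\begin{lemma}\label{mass}
Let $v\ge0$ be $p$-superparabolic in $\Omega_T$, and let $B_{4R}\Subset\Omega$ and $0<s<s+\tau<T$. If $m(t)\le L<\infty$ for $s<t<s+\tau$, then
$$
\int_{B_R}v(x,s)\dif x\le C(n,p,R,\tau,L).
$$
\end{lemma}

\emph{Proof:} Take any $\phi\in C_0^\infty(B_R)$ with $0\le\phi\le v(\cdot,s)$. By lower semicontinuity, $\int_{B_R}v(x,s)\dif x$ is the supremum of the integrals of such functions, so it suffices to bound $\int\phi\dif x$. Let $h$ be the solution in $B_{4R}$ starting from $\phi$. Definition \ref{super} gives $h(x,t)\le v(x,s+t)$ for $0<t<\tau$. Hence, by \eqref{reflection},
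$$
0\le h\le L\quad\text{in}\quad A\times(0,\tau),\qquad A=\{3R<|y|<4R\}.
$$
Fix $\eta\in C_0^\infty(B_{4R})$ with $0\le\eta\le1$ and $\eta=1$ near $\overline B_{3R}$. Testing the equation for $h$ with $\eta$, we get
$$
\int\phi\dif x=\int\eta(x)h(x,\tau)\dif x+\int_0^\tau\!\!\int_A\langle|\nabla h|^{p-2}\nabla h,\nabla\eta\rangle\dif x\dif t.
$$
The first term on the right is bounded by \eqref{decay}. For the second, apply Lemma \ref{cacc} in $A\times(0,\tau)$ to $u=1+h$, with $\beta=\frac12$ and a fixed $\zeta\in C_0^1(A)$ equal to $1$ on the support of $\nabla\eta$. As $1\le u\le1+L$ there, the result is
$$
\int_0^\tau\!\!\int_{\operatorname{supp}\nabla\eta}|\nabla h|^p\dif x\dif t\le C(n,p,R,\tau,L).
$$
H\"older's inequality now bounds the second term. \qed

\paragraph{A large infimum persists.} This is a consequence of scaling.

\begin{lemma}\label{persist}
There is a constant $\theta=\theta(n,p)>0$ with the following property. If $v\ge0$ is $p$-superparabolic in $\Omega_T$, $B_R\Subset\Omega$ and $0<s<t<T$, then
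$$
v(x,t)\ge\frac12\min\Bigl\{m(s),\Bigl(\frac{\theta R^p}{t-s}\Bigr)^{\frac1{p-2}}\Bigr\}\qquad\text{for all}\quad x\in B_{R/2}.
$$
\end{lemma}

\emph{Proof:} Fix $\phi\in C_0^\infty(B_1)$ with $0\le\phi\le1$ and $\phi=1$ in $B_{1/2}$, and let $h$ be the solution in $B_1$ starting from $\phi$. By continuity, $h\ge\frac12$ in $B_{1/2}\times[0,\theta]$ for some $\theta>0$. Denote the minimum in the statement by $k$. The function
$$
(y,t')\mapsto k\,h\bigl(y/R,\;k^{p-2}R^{-p}(t'-s)\bigr)
$$
is $p$-parabolic for $y\in B_R$, $t'>s$. It vanishes on the lateral boundary and is at most $k\le m(s)$ when $t'=s$. Therefore it lies below $v$. At $(x,t)$ it is at least $k/2$, because $k^{p-2}R^{-p}(t-s)\le\theta$. \qed

\section{Summability}

As in \cite{KL1} and \cite{KLP}, the exponents come from the inequalities of Caccioppoli and Sobolev. The usual device of raising the cut-off function to a high power lets us absorb the error term, so that no iteration is needed.

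\begin{lemma}\label{summ}
Let $v\ge1$ be $p$-superparabolic in $\Omega_T$, and let $Q=B\times(t_1,t_2)\Subset\Omega_T$, where $B$ is a ball. Suppose that $\int_Bv(x,t)\dif x\le M<\infty$ for $t_1<t<t_2$. Then $v\in L^q_{loc}(Q)$ for all $q<p-1+\frac pn$. Moreover, the Sobolev gradient exists in $Q$, and $\nabla v\in L^r_{loc}(Q)$ for all $r<p-1+\frac1{n+1}$.
\end{lemma}

\emph{Proof:} Let $0<\beta<\min\{1,p-2\}$ and put
$$
a=p-1-\beta,\qquad q=a+\frac pn,\qquad N=n(q-1),\qquad\kappa=\frac{a-1}{q-1}.
$$
Then $1<a<p<N$ and $0<\kappa<1$. Choose $\eta\in C_0^\infty(B)$ with $0\le\eta\le1$ and $\eta=1$ on a given ball $B'\Subset B$, and set $\zeta=\eta^{Na/p}\in C_0^1(B)$. For $u=v_k$, $k\ge1$, the three integrals
\begin{gather*}
I=\iint_Q(\eta^Nu)^q\dif x\dif t,\qquad J=\iint_Qu^a|\nabla\zeta|^p\dif x\dif t,\\
E=\iint_Q\zeta^pu^{-1-\beta}|\nabla u|^p\dif x\dif t
\end{gather*}
are finite. We claim that, with constants independent of $k$,
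\begin{equation}\label{three}
I\le C(E+J),\qquad E\le C(J+1),\qquad J\le CI^\kappa.
\end{equation}
For the first inequality, apply \eqref{sobolev} at almost every time to $w=\zeta u^{a/p}=(\eta^Nu)^{a/p}$ with $\ell=p/a$. Here $w^{p+p\ell/n}=(\eta^Nu)^q$ and $\int_Bw^\ell\dif x\le M$, and it remains to integrate in time. The second inequality is Lemma \ref{cacc}. For the third, note that $Na-p=nq(a-1)=Nq\kappa$ and $a=q\kappa+1-\kappa$. Hence
$$
u^a|\nabla\zeta|^p\le C\eta^{Na-p}u^a=C(\eta^Nu)^{q\kappa}\,u^{1-\kappa},
$$
and H\"older's inequality gives $J\le CI^\kappa\bigl(M(t_2-t_1)\bigr)^{1-\kappa}$.

By \eqref{three}, $I\le C(1+I^\kappa)$. Thus $I$, and with it $J$ and $E$, is bounded independently of $k$. By monotone convergence, $v\in L^q(Q')$, where $Q'=B'\times(t_1,t_2)$.

Next let $r=\frac{nq}{n+1}$. Then $1<r<p$ and $(1+\beta)r=q(p-r)$, so that
$$
|\nabla u|^r=\bigl(u^{-1-\beta}|\nabla u|^p\bigr)^{\frac rp}\bigl(u^q\bigr)^{1-\frac rp}\le u^{-1-\beta}|\nabla u|^p+u^q.
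$$
Consequently the gradients $\nabla v_k$ are bounded in $L^r(Q')$. A subsequence converges weakly, and since $v_k\to v$ in $L^1(Q')$, the limit is the Sobolev gradient of $v$. Finally, $q\to p-1+\frac pn$ and $r\to p-1+\frac1{n+1}$ as $\beta\to0$. \qed

\section{The Two Classes}

Let $v$ be $p$-superparabolic in $\Omega_T$. We call a point $(x_0,t_0)\in\Omega_T$ \emph{singular} if \eqref{rate} holds there. We call it \emph{regular} if
$$
\sup_{|t-t_0|<\tau}\int_{B(x_0,R)}|v(x,t)|\dif x<\infty\qquad\text{for some}\quad R,\tau>0.
$$
No point is both regular and singular, and neither notion changes when a constant is added to $v$.

\begin{prop}\label{alternative}
Let $0<t_0<T$. Either all points of $\Omega\times\{t_0\}$ are regular, or all of them are singular.
\end{prop}

\emph{Proof:} The regular points form an open subset of the slice, and so do the singular points. Since $\Omega$ is connected, we only have to show that each point $(x_0,t_0)$ is of one of the two kinds. Choose $B(x_0,4R)\Subset\Omega$. We may assume that $v\ge0$ in a cylinder containing $\overline{B(x_0,4R)}\times\{t_0\}$, and we work in that cylinder. Let $m(t)$ be the infimum of $v(\cdot,t)$ over $B(x_0,R)$.

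Suppose that $m(t)\le L$ in some interval $|t-t_0|<2\tau$. Then Lemma \ref{mass} bounds $\int_{B(x_0,R)}v(x,s)\dif x$ uniformly for $|s-t_0|<\tau$, and the point is regular.

Otherwise there are times $s_j\to t_0$ with $m(s_j)\to\infty$. Given $t>t_0$, we have $s_j<t$ for large $j$. Lemma \ref{persist} with $s=s_j$ yields, in the limit,
\begin{equation}\label{lower}
v(x,t)\ge\frac12\Bigl(\frac{\theta R^p}{t-t_0}\Bigr)^{\frac1{p-2}}\qquad\text{for}\quad x\in B(x_0,R/2).
\end{equation}
Thus the point is singular. \qed

\medskip

Accordingly, we may speak of regular and singular \emph{times}.

\medskip

\emph{Proof of Theorem \ref{main}:} At a singular time $t_0$ we have \eqref{rate} everywhere, and so $\Xi^\perp(t_0)=\Xi^\downarrow(t_0)=\Omega$. At a regular time, Fatou's lemma shows that $\liminf_{j\to\infty}|v(x,t_0+\frac1j)|$ is locally summable in $\Omega$. This function is infinite on $\Xi^\downarrow(t_0)$, whence $|\Xi^\downarrow(t_0)|=0$.

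If all times are regular, Lemma \ref{summ} applies near every point, and $v$ is of class $\mathfrak B$. If some time $t_0$ is singular, then $v^{p-2}\ge c/(t-t_0)$, with $c>0$, in a cylinder $B\times(t_0,t_0+\tau)$. Hence $v\notin L_{loc}^{p-2}(\Omega_T)$, and $v$ is of class $\mathfrak M$. The two classes are disjoint by their definition. \qed

\medskip

\emph{Proof of Theorems \ref{classB} and \ref{classM}:} Let $v$ be of class $\mathfrak B$, so that all points are regular. In Theorem \ref{classB}, conditions (i) and (ii) follow from Lemma \ref{summ}, and (iii) follows by covering $\overline D\times[\delta,T-\delta]$ with finitely many cylinders. Both conditions in Theorem \ref{classM} then fail.

Let $v$ be of class $\mathfrak M$, with a singular time $t_0$. By compactness, $v(\cdot,t)\to\infty$ uniformly on each $D\Subset\Omega$ as $t\to t_0+$. Thus both conditions in Theorem \ref{classM} hold, and Theorem \ref{classB}(iii) fails. We have just seen that Theorem \ref{classB}(i) fails. It remains to exclude Theorem \ref{classB}(ii). If it held, we would have $v\in L^1_{loc}(\Omega_T)$ and $|\nabla v_k|\le|\nabla v|\in L_{loc}^{p-1}(\Omega_T)$. Take $0\le\eta\in C_0^\infty(\Omega)$, $\eta\not\equiv0$. Test \eqref{weak} for $v_k$ with $\eta$ times an approximation of the characteristic function of $(s,t)$, and let $k\to\infty$. For almost all $s<t$ this gives
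$$
\int_\Omega\eta\,v(x,s)\dif x\le\int_\Omega\eta\,v(x,t)\dif x+\int_s^t\!\!\int_\Omega|\nabla v|^{p-1}|\nabla\eta|\dif x\dif t'.
$$
Fix an admissible $t>t_0$ for which the first integral on the right is finite. As $s\to t_0+$, the right-hand side stays bounded while the left-hand side tends to infinity, a contradiction. \qed

\section{Comments}

Two supplementary results of \cite{KLP} about \emph{non-negative} $p$-superparabolic functions come out of the same proof.

\paragraph{The initial time.} If $v\ge0$ in $\Omega_T$, the proof of Proposition \ref{alternative} also works for $t_0=0$, with all times restricted to $t>0$. Hence either $|\Xi^\downarrow(0)|=0$, or $\Xi^\perp(0)=\Omega$ and \eqref{rate} holds at every point of $\Omega\times\{0\}$.

\paragraph{The whole space.} If $v\ge0$ in $\Rn\times(0,T)$, no time $t_0\in[0,T)$ is singular. Indeed, at a singular time the infimum of $v(\cdot,s)$ over any ball tends to infinity as $s\to t_0+$. Then \eqref{lower} holds for all $R>0$ and all $t\in(t_0,T)$. This forces $v\equiv\infty$ for $t>t_0$, which Definition \ref{super} forbids. So $v$ is of class $\mathfrak B$, and $|\Xi^\downarrow(0)|=0$.

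\end{document}
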